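\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{Computing Equilibrium in Matching Markets\\ via Least-Norm Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a matching market, agents use equal budgets of artificial money to buy one unit each of a mix of divisible items. Alaei, Jalaly and Tardos (EC 2017) showed that an exact equilibrium can be computed in polynomial time if the number of agents is fixed and every agent has a unique favorite item. Their proof rests on a combinatorial study of two-item bundles and of the ways in which two agents can share items.

We give a short proof that needs none of this structure. Starting from any equilibrium, we lower the prices as far as the agents' dual solutions permit, and replace the allocation by an equivalent one of least Euclidean norm. The resulting equilibrium is given by an explicit formula with five real parameters per agent, which can be found by cell decomposition. The proof does not need favorite items to be unique, and it reduces the dependence on the number $m$ of items from $m^{O(n^2)}$ to $m^{O(n)}$ for $n$ agents.
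\end{abstract}

\section{Introduction}

We study the task of assigning $m$ items to $n$ agents when payments are not allowed and every agent must receive one unit in total. Agent $i$ has value $v_{ij}$ for a unit of item $j$. Items can be split, for example by lottery or by time sharing, and an agent who receives amounts $x_{ij}$ has value $\sum_j v_{ij}x_{ij}$.

Hylland and Zeckhauser \cite{HZ79} proposed to settle such problems with a market. Every agent is given one unit of artificial money, and prices are set so that the supply is exactly used up when each agent buys a best unit that she can afford. Such an equilibrium exists, and it is envy-free because all agents choose from the same options. The question here is how to compute one exactly when there are few agents and many items.

\paragraph{Computing Equilibria with Few Agents and Many Items.}
Equilibria are the solutions of a system of polynomial inequalities, and such systems can be solved in polynomial time when the number of unknowns is fixed. The system at hand, however, has $m$ unknown prices and $nm$ unknown amounts. One therefore has to describe some equilibrium by a number of parameters that depends only on $n$. The allocation is the harder part. At equilibrium prices several agents may be willing to buy the same large set of items, and the prices do not say how to divide that set.

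Alaei, Jalaly and Tardos \cite{AJT17} decompose allocations into bundles of at most two items, prove an exchange property of optimal bundles, and infer the prices from one guessed item per agent. They then use pairwise trades to reach an allocation in which any two agents share at most five items and the remaining items follow an interval pattern. Their algorithm runs a cell decomposition for each of the $O(m^{n+5n^2})$ choices of guessed and shared items.

\paragraph{Our Results.}
We give a simpler proof of their main theorem \cite[Theorem 3.1]{AJT17}. The idea is to let a strictly convex function break all the ties. Whether an agent's share is optimal for her depends on three numbers: its size, its value and its cost. Among the allocations that agree with a given equilibrium on these $3n$ numbers, take the one of least Euclidean norm. The $3n$ Lagrange multipliers then determine how every item is divided. Linear programming duality describes the prices by another $2n$ numbers.

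This replaces the bundles, the trades and the guessing by three lemmas of a few lines each. Apart from duality and Lagrange multipliers, we use only the two outside results that \cite{AJT17} also uses: existence of equilibria and cell decomposition. Our Theorem~\ref{thm:main} is somewhat stronger than the original, as it allows ties for an agent's favorite item and its running time has exponent $O(n)$ in $m$. Appendix~\ref{app:types} recovers two further claims of \cite{AJT17}, on agent types and on the number of shared items.

\paragraph{Related Work.}
The plan of describing a market equilibrium by few parameters and searching for them by cell decomposition is due to Devanur and Kannan \cite{DK08}, whose result for a fixed number of agents requires separable utilities. The closest work is \cite{AJT17}, which to our knowledge contains the only earlier exact algorithm for our setting. Garg, Tao and V\'egh \cite{GTV22} give a simpler and faster algorithm for a wider class of utilities, but it finds only approximate equilibria. Exact equilibria can be irrational \cite{VY21}. When $n$ is not fixed, approximating them is PPAD-hard \cite{CCPY22} and computing them exactly is FIXP-complete \cite{LTY26}.

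The ingredients of our proof are known. The dual of an agent's linear program appears in \cite{AJT17,VY21,GTV22}, and \cite{GTV22} finds prices from it by a change of variables. Pricing an item at the highest of the agents' offers is an idea used in \cite{AJT17}, and Lemma~\ref{lem:prices} is a dual form of it. The threshold rule in Lemma~\ref{lem:alloc} is the classical formula for projection onto a simplex \cite{HWC74}. That a quadratic transportation problem with few sources reduces to a search in few dimensions was exploited by Megiddo and Tamir \cite{MT93} and by Cosares and Hochbaum \cite{CH94}. Our contribution is to use such a quadratic problem to select an equilibrium allocation.

\section{Preliminaries}\label{sec:prelim}

This section fixes the model, which is that of \cite{AJT17}, and states the two results that we quote.

\paragraph{The Matching Problem.}
The input consists of rational values $v_{ij}$ for agents $i\in[n]$ and items $j\in[m]$, and rational supplies $C_j>0$ with $\sum_j C_j=n$.\footnote{Items with no supply are deleted. If they are kept, an equilibrium may fail to exist, but our algorithm still finds one whenever there is one. See Appendix~\ref{app:examples}.} We write $L$ for its length in bits, and $v_i=(v_{ij})_j$ and $x_i=(x_{ij})_j$ for the vectors of agent $i$. An allocation $x$ is \emph{feasible} if
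\begin{equation}\label{eq:feasible}
x_{ij}\ge 0,\qquad \sum_{k} x_{ik}=1,\qquad \sum_{h} x_{hj}=C_j
\qquad\text{for all } i\in[n],\ j\in[m].
\end{equation}

\paragraph{The Matching Market.}
At prices $p\in\R^m_{\ge0}$, agent $i$ faces the linear program
\begin{equation}\label{eq:lp}
\max\Big\{\,v_i\cdot y \;:\; y\in\R^m_{\ge0},\ \ \sum_j y_j=1,\ \ p\cdot y\le 1\Big\}.
\end{equation}
A pair $(p,x)$ is an \emph{equilibrium} if $p\ge 0$, $x$ is feasible, and $x_i$ is an optimal solution of \eqref{eq:lp} for every $i$.

\begin{theorem}[\cite{HZ79}]\label{thm:exist}
Every matching market has an equilibrium.
\end{theorem}

This theorem is often stated for unit supplies. Appendix~\ref{app:exist} gives the routine reduction to that case.

\paragraph{Cell Decomposition.}
A finite family of polynomials in $M$ variables assigns to each point of $\R^M$ a vector of signs from $\{-,0,+\}$. A \emph{cell} is a nonempty set consisting of all points with a given sign vector.

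\begin{theorem}[{\cite{BPR98}; see \cite[Chapter 13]{BPR06} for the bit complexity}]\label{thm:cells}
Consider $N\ge2$ rational polynomials of degree at most $3$ in $M$ variables, each written with at most $\tau$ bits. They have $N^{O(M)}$ cells. In time $N^{O(M)}\tau^{O(1)}$ one can list the sign vectors of all cells, together with one point in each cell. The coordinates of each point are given as rational functions of one real algebraic number of degree $2^{O(M)}$.
\end{theorem}

By scanning this list, one can solve a system of $N$ equations and inequalities of degree at most $3$, or find that it has no solution, within the same time bound. Our algorithm outputs exact prices and allocations in the representation of Theorem~\ref{thm:cells}.

\section{Computing an Equilibrium with a Fixed Number of Agents}\label{sec:main}

In this section we prove the main theorem.

\begin{theorem}\label{thm:main}
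Exact equilibrium prices and allocations of a matching market with $n$ agents and $m$ items can be computed in time $(2^n m)^{O(n)}L^{O(1)}$. In particular, the time is polynomial for every fixed $n$.
\end{theorem}

\paragraph{Outline.}
We first write the equilibrium conditions as polynomial inequalities. Section~\ref{sec:prices} expresses the prices through two parameters per agent, and Section~\ref{sec:equilibria} expresses the allocation through three more. The algorithm substitutes these expressions into the inequalities and solves for the parameters.

\begin{lemma}\label{lem:dual}
A pair $(p,x)$ is an equilibrium if and only if it satisfies \eqref{eq:feasible} and, for some $\alpha\in\R^n$ and all $i,j$,
\begin{align}
p_j&\ge0, & p\cdot x_i&\le 1, \label{eq:budget}\\
\alpha_i&\ge 0, & v_{ij}&\le v_i\cdot x_i+\alpha_i(p_j-1). \label{eq:opt}
\end{align}
\end{lemma}

\begin{proof}
Conditions \eqref{eq:feasible} and \eqref{eq:budget} are part of the definition, and they make $x_i$ a feasible solution of \eqref{eq:lp}. The dual of \eqref{eq:lp} minimizes $\alpha_i+\beta_i$ subject to $\alpha_i\ge0$ and $\alpha_ip_j+\beta_i\ge v_{ij}$ for all $j$. By strong duality, $x_i$ is optimal if and only if some feasible dual solution has $\beta_i=v_i\cdot x_i-\alpha_i$. This is \eqref{eq:opt}.
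\end{proof}

\subsection{Characterizing the Prices}\label{sec:prices}

For fixed $x$ and $\alpha$, condition \eqref{eq:opt} bounds each price from below. We lower every price until it meets one of these bounds or reaches zero.

\begin{lemma}\label{lem:prices}
If $(p^*,x^*)$ is an equilibrium, then there are $a,b\in\R^n$ such that $(p,x^*)$ is an equilibrium, where
\begin{equation}\label{eq:price}
p_j=\max\{0,\ a_1+b_1v_{1j},\ \dots,\ a_n+b_nv_{nj}\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\alpha$ from Lemma~\ref{lem:dual}, and view \eqref{eq:opt}, with $x^*$ and $\alpha$ fixed, as a condition on the prices. If $\alpha_i>0$, it says that $p_j\ge a_i+b_iv_{ij}$, where $a_i=1-(v_i\cdot x_i^*)/\alpha_i$ and $b_i=1/\alpha_i$. If $\alpha_i=0$, it holds whatever the prices are, and we put $a_i=b_i=0$. Thus \eqref{eq:price} is the coordinatewise least nonnegative vector satisfying \eqref{eq:opt}. In particular $p\le p^*$, so $p\cdot x_i^*\le p^*\cdot x_i^*\le1$, and Lemma~\ref{lem:dual} applies to $(p,x^*)$.
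\end{proof}

\subsection{Characterizing an Equilibrium}\label{sec:equilibria}

Now we keep the prices and change the allocation.

\begin{lemma}\label{lem:alloc}
If $(p,x^*)$ is an equilibrium, then there are $c,d,e\in\R^n$ such that $(p,x)$ is an equilibrium, where
\begin{equation}\label{eq:alloc}
t_{ij}=c_i+d_iv_{ij}+e_ip_j,\qquad
q_j=\max_{\emptyset\ne S\subseteq[n]}\frac{\sum_{i\in S}t_{ij}-C_j}{|S|},\qquad
x_{ij}=\max\{0,\ t_{ij}-q_j\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the polytope of feasible allocations $x$ with $v_i\cdot x_i=v_i\cdot x_i^*$ and $p\cdot x_i=p\cdot x_i^*$ for all $i$. It contains $x^*$, and each of its points forms an equilibrium with $p$. Let $x$ minimize $\frac12\sum_{i,j}x_{ij}^2$ over $Q$.

All constraints are linear, so the Karush--Kuhn--Tucker conditions hold at $x$. Denote by $c_i,d_i,e_i$ the multipliers of agent $i$'s size, value and cost constraints, by $-q_j$ the multiplier of item $j$'s supply constraint, and by $s_{ij}$ that of $x_{ij}\ge0$. With $t_{ij}$ as in \eqref{eq:alloc}, the conditions read
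\[
x_{ij}=t_{ij}-q_j+s_{ij},\qquad s_{ij}\ge0,\qquad s_{ij}x_{ij}=0.
\]
Hence $x_{ij}=\max\{0,t_{ij}-q_j\}$. It follows that every nonempty $S\subseteq[n]$ satisfies
\[
\sum_{i\in S}(t_{ij}-q_j)\ \le\ \sum_{i\in[n]}x_{ij}\ =\ C_j,
\]
with equality for $S=\{i:x_{ij}>0\}$, which is nonempty because $C_j>0$. This is the formula for $q_j$.
\end{proof}

For any $z=(a,b,c,d,e)\in\R^{5n}$, define $p(z)$ by \eqref{eq:price} and then $x(z)$ by \eqref{eq:alloc}. Applying Lemma~\ref{lem:prices} and then Lemma~\ref{lem:alloc} to the equilibrium of Theorem~\ref{thm:exist} proves the following structure theorem.

\begin{theorem}\label{thm:structure}
There is a point $z^*\in\R^{5n}$ such that $(p(z^*),x(z^*))$ is an equilibrium.
\end{theorem}

To turn this into an algorithm, we split $\R^{5n}$ into cells on which the maxima in \eqref{eq:price} and \eqref{eq:alloc} are attained by known terms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
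\emph{Removing the maxima.} For an item $j$, let $P_j$ be the set of arguments of the maximum in \eqref{eq:price}, regarded as polynomials in $z$. Let $F_j$ consist of $P_j$ and the polynomials
\[
t_{ij}^{\pi}=c_i+d_iv_{ij}+e_i\pi,\qquad
q_j^{\pi,S}=\frac{\sum_{h\in S}t_{hj}^{\pi}-C_j}{|S|}
\qquad(\pi\in P_j,\ \ i\in[n],\ \ \emptyset\ne S\subseteq[n]).
\]
So $F_j$ has $2^{O(n)}$ members, each of degree at most $2$. Use Theorem~\ref{thm:cells} to list the cells of the family of all differences $f-g$ with $f,g\in F_j$ and $j\in[m]$.

The sign vector of a cell $K$ tells us how any two members of $F_j$ compare throughout $K$. Choose a largest $\pi\in P_j$, and then a set $S$ for which $q_j^{\pi,S}$ is largest. On $K$ we have $p_j(z)=\pi$, while $x_{ij}(z)$ equals $t_{ij}^{\pi}-q_j^{\pi,S}$ if this difference is positive on $K$, and equals $0$ otherwise. Doing this for every $j$ yields polynomial maps $p^K$ and $x^K$, of degree at most $2$, that agree with $p(z)$ and $x(z)$ on $K$.

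\emph{Solving.} For each cell $K$, substitute $p^K(z)$ and $x^K(z)$ into \eqref{eq:feasible}, \eqref{eq:budget} and \eqref{eq:opt}. This gives $O(nm)$ equations and inequalities of degree at most $3$ in the $6n$ unknowns $(z,\alpha)$, which we solve by Theorem~\ref{thm:cells}. At the first solution found, output $(p^K(z),x^K(z))$. By Lemma~\ref{lem:dual} the output is an equilibrium, whether or not $z$ lies in $K$. By the same lemma, the system of the cell containing the point $z^*$ of Theorem~\ref{thm:structure} has a solution, so there is always an output.

\emph{Running time.} The first step involves $2^{O(n)}m$ polynomials in $5n$ variables, and so has $(2^nm)^{O(n)}$ cells. Every polynomial in either step is written with $L^{O(1)}$ bits. Listing the cells therefore takes time $(2^nm)^{O(n)}L^{O(1)}$, and each system takes time $(2nm)^{O(n)}L^{O(1)}$. The total is $(2^nm)^{O(n)}L^{O(1)}$.
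\end{proof}

\appendix
\section*{APPENDIX}

\section{Agent Types and Shared Items}\label{app:types}

Besides their main theorem, the authors of \cite{AJT17} state that it is enough to fix the number of distinct preferences, and that only $O(n^2)$ items need to be shared. Both statements are easy to recover. Neither is used in Section~\ref{sec:main}.

\paragraph{Fixed Number of Types.}
Suppose there are $r$ distinct value vectors, and $w_i$ agents have the $i$th one. The optimal solutions of \eqref{eq:lp} form a convex set, so averaging gives an equilibrium in which all agents of a type receive the same share. Let $i$ now range over types, so that the supply constraints in \eqref{eq:feasible} become $\sum_i w_ix_{ij}=C_j$. Lemmas~\ref{lem:dual} and~\ref{lem:prices} are unaffected. In Lemma~\ref{lem:alloc}, minimize $\frac12\sum_{i,j}w_ix_{ij}^2$. After dividing the stationarity condition for $x_{ij}$ by $w_i$ and rescaling $c_i,d_i,e_i,s_{ij}$, the same proof gives
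\[
x_{ij}=\max\{0,\ t_{ij}-q_j\},\qquad
q_j=\max_{\emptyset\ne S\subseteq[r]}\frac{\sum_{i\in S}w_it_{ij}-C_j}{\sum_{i\in S}w_i}.
\]
With these quotients in the definition of $q_j^{\pi,S}$, the algorithm finds an exact equilibrium in time $(2^rm)^{O(r)}L^{O(1)}$.

\paragraph{Few Shared Items.}
Call an item \emph{shared} if at least two agents hold a positive amount of it. Our allocation may share many items, but the usual Carath\'eodory argument reduces their number to at most $3n$. While there are more, pick $3n+1$ shared items and two holders of each, and consider moving a signed amount $\varepsilon_j$ of each picked item $j$ from its first holder to its second. Preserving every agent's size, value and cost imposes $3n$ homogeneous linear equations, which have a solution $\varepsilon\ne0$. Move in this direction until a positive entry of $x$ first becomes zero. This preserves the equilibrium and shrinks the support of $x$, so there are at most $nm$ steps.

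For fixed $n$ this takes polynomial time. All numbers lie in a number field of bounded degree. Once the vanishing entry is known, a step is a linear map of $x$ whose coefficients have polynomial length and are computed from $v$ and $p$ alone. A composition of at most $nm$ such maps also has polynomial length.

\section{Examples}\label{app:examples}

\paragraph{Unspent Money.}
The budget constraints in \eqref{eq:budget} cannot be replaced by equalities, even when favorite items are unique. Let $C=(\frac12,\frac32)$, $v_1=(1,0)$ and $v_2=(0,1)$. In any equilibrium $p_1>1$, since otherwise agent 1 would demand a whole unit of item 1. Total spending is $\frac12p_1+\frac32p_2\le2$, so $p_2<1$. Agent 2 then buys only item 2 and has money left. The definition of equilibrium in \cite{AJT17} allows this, although the bundling argument there takes every budget to be spent. Our proof needs no separate treatment of such agents.

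\paragraph{Items with No Supply.}
Add to this market a third item with $C_3=0$, $v_{13}=0$ and $v_{23}=2$. As before, an equilibrium would have $p_2<1$. Whatever $p_3$ is, agent 2 could then afford a mix of items 2 and 3 of value above $1$, which no feasible allocation gives her. So there is no equilibrium, and this is why we assume $C_j>0$.

Outside Theorem~\ref{thm:exist}, we used that assumption only in the last step of Lemma~\ref{lem:alloc}. If $C_j=0$, formula \eqref{eq:alloc} gives $q_j=\max_i t_{ij}$ and hence $x_{ij}=0$, which is still the correct amount. The algorithm therefore finds an equilibrium of such a market whenever one exists.

\section{Existence of Equilibria with Rational Supplies}\label{app:exist}

Hylland and Zeckhauser \cite{HZ79} prove that an equilibrium exists when every supply is $1$; see \cite{VY21} for this formulation. Values may be taken nonnegative there, since adding a constant to all values does not change the optimal solutions of \eqref{eq:lp}. Theorem~\ref{thm:exist} follows by the standard device of making copies and equalizing their prices (for the latter step see, e.g., \cite{PSTV26}).

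Let $D$ be a common denominator of the $C_j$. Take an equilibrium of the market with $D$ copies of each agent and $DC_j$ unit-supply copies of each item $j$. Let $p_j$ be the lowest price of a copy of $j$, and let $x_{ij}$ be the total amount of copies of $j$ held by copies of $i$, divided by $D$. Then $x$ is feasible and $p\cdot x_i\le1$. Any feasible solution $y$ of \eqref{eq:lp} can be bought in the large market at cost $p\cdot y$ by using cheapest copies. So every copy of agent $i$ has value at least $v_i\cdot y$, and averaging gives $v_i\cdot x_i\ge v_i\cdot y$. Hence $(p,x)$ is an equilibrium. The algorithm never constructs the large market.

\end{document}
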